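# The boundary of every generalized Stirling triangle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gnedin and Pitman classified exchangeable Gibbs partitions by finding the extreme nonnegative solutions of $V_{n,k}=(n-\alpha k)V_{n+1,k}+V_{n+1,k+1}$. We solve this problem with $n-\alpha k$ replaced by $b_n-a_k$, for arbitrary real sequences that make these weights positive. This is Kerov's boundary problem for generalized Stirling triangles. There are four regimes, distinguished by explicit conditions on the two sequences. In each we list the extreme solutions, characterize convergence to the boundary, and prove that every point of the Martin boundary is extreme.

## 1. Introduction

Let $(a_k)_{k\ge0}$ and $(b_n)_{n\ge0}$ be real sequences with
$$b_n>a_k\qquad(0\le k\le n).\tag{1}$$
We study the nonnegative solutions of
$$V_{0,0}=1,\qquad V_{n,k}=(b_n-a_k)V_{n+1,k}+V_{n+1,k+1}\qquad(0\le k\le n).\tag{2}$$

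A *path* is a sequence $(K_n)$ with $K_0=0$ and increments in $\{0,1\}$. A *flat step* $(n,k)\to(n+1,k)$ has weight $b_n-a_k$, and an *up-step* has weight $1$. The weight of a finite path is the product of the weights of its steps.

A solution $V$ defines a law on infinite paths: an initial segment ending at $(n,k)$ has probability $V_{n,k}$ times its weight. Such laws are called *central*, and we identify them with their arrays. The *bridge* $Q^{n,k}$ is the law on paths from $(0,0)$ to $(n,k)$ with probabilities proportional to the weights. The *Martin boundary* is the set of limits of bridges along sequences of vertices with $n\to\infty$. Convergence always means convergence of the probability of each initial segment.

### Previous results

- Kerov [7, 8] introduced these triangles and gave partial results and conjectures. As reported in [6, §4], his examples include boundaries with both discrete and continuous parts.
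- Gnedin and Pitman [5, Theorem 12] found the extreme laws for $b_n=n+1$, $a_k=\alpha(k+1)$ with $\alpha<1$, and for the limiting case $b_n=0$, $a_k=-(k+1)$. In [6, §5] they record Kerov's conjectures on more general sequences as open.
- The $q$-Pascal triangle is treated in [8, 4].
- The most general results I know are those of Gnedin [3, §5]. Besides parametric families, he treats triangles in which one sequence is constant, building on Pitman [9] for constant $a$. He also treats the case $\inf a_k=-\infty$; see Example 3 in Section 7 for a hypothesis needed there.

### What is new

Theorems 1 and 2 solve the problem **under no assumption other than (1)**. Both sequences may vary, and neither needs to be monotone or to have regular growth. Corollary 9 extends the Gnedin–Pitman theorem to partitions in which each block has its own parameter $\alpha_j$.

The monotone comparison of bridges and its use in sandwich arguments come from [5, 6, 3]. Likelihood-ratio martingales are used for the two-parameter partitions in [11, Chapter 3]. The main new tool is the time change in Section 4, which replaces asymptotics of Stirling numbers by an exact identity.

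## 2. Results

### The elementary laws

The array
$$\phi_{n,k}(\theta)=\frac{\prod_{j<k}(\theta+a_j)}{\prod_{i<n}(\theta+b_i)}$$
solves (2); see [3, §5]. Call $m\ge0$ a *record* if $a_m<a_j$ for all $j<m$. If $\theta\ge-\inf a_k$, or if $\theta=-a_m$ for a record $m$, then this array is nonnegative. It defines a central law $P_\theta$, the Markov chain with
$$P_\theta(K_{n+1}=k+1\mid K_n=k)=\frac{\theta+a_k}{\theta+b_n}.\tag{3}$$

Put
$$H=\sum_n\frac1{1+|b_n|},\qquad \sigma=\sum_n(b_n-a_n),\qquad K_\infty=\lim_n K_n .$$
Let $M$ be the set of records if $H=\infty$, and let $M=\{0,1,2,\dots\}$ if $H<\infty$. For $m\in M$ define a law $F_m$ as follows.

- If $H=\infty$, let $F_m=P_{-a_m}$.
- If $H<\infty$, take any $\theta>-\min_{j\le m}a_j$. Run the chain (3), killed on reaching level $m+1$, and condition it to stay at level $m$ eventually.

Let $\Delta$ be the point mass on the path $K_n\equiv n$. If $\sigma<\infty$, let $\Delta'$ be the law of a path with exactly one flat step, taken from $(n,n)$ with probability $(b_n-a_n)/\sigma$. If $\sigma=\infty$, let $\Delta'=\Delta$. Set
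$$\mathcal E_0=\{F_m:m\in M\}\cup\{\Delta',\Delta\}.$$

Adding the same constant to both sequences changes neither (2) nor the finiteness of $H$. So, **when $\inf a_k$ is finite, we normalize it to be $0$**. For $\theta>0$ we then write
$$x_k=\frac1{\theta+a_k},\qquad y_n=\frac1{\theta+b_n},\qquad x_*=\inf_k x_k,$$
$$S_{n,k}(\theta)=\frac{d}{d\theta}\log\phi_{n,k}(\theta)=\sum_{j<k}x_j-\sum_{i<n}y_i,$$
$$J(\theta)=\sum_{n\ge0}(x_n-y_n)(x_n+y_n-x_*).\tag{4}$$
The terms of (4) are positive. In the two theorems, $x_k$, $y_n$, $x_*$, $S_{n,k}$ and $J$ are evaluated at $\theta=1$.

**Theorem 1.** *Assume (1). The Martin boundary coincides with the set $\mathcal E$ of extreme central laws, and every central law is a unique mixture of elements of $\mathcal E$.*

**(I)** *If $\inf a_k=-\infty$ or $H<\infty$, then $\mathcal E=\mathcal E_0$.*

*Otherwise $\mathcal E=\mathcal E_0\cup\{P_0\}\cup\mathcal B$, where the union need not be disjoint and $\mathcal B$ is as follows.*

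**(II)** *If $J=\infty$, then $\mathcal B=\{P_\theta:0<\theta<\infty\}$.*

**(III)** *Suppose $J<\infty$ and $\sup a_k<\infty$. Put $L=\{n:y_n<x_*/2\}$ and $\ell_n=\#\{i<n:i\notin L\}$. Under $P_1$ the limit $Z=\lim(K_n-\ell_n)$ exists almost surely, is finite, and takes every integer value $r\le|L|$ with positive probability. Then $\mathcal B$ consists of the laws*
$$R_r=P_1(\,\cdot\mid Z=r),\qquad r\in\mathbb Z,\ r\le|L|.$$

**(IV)** *Suppose $J<\infty$ and $\sup a_k=\infty$. Put $D=\sum_n(x_n-y_n)\in(0,\infty]$. There are probability measures $\mu_{n,k}$ on $\mathbb R$ with*
$$\int e^{zs}\mu_{n,k}(ds)=\frac{\phi_{n,k}(1+z)}{\phi_{n,k}(1)}\prod_{i\ge0}\left(\frac{1+zy_i}{1+zx_i}\,e^{z(x_i-y_i)}\right),\qquad z>-1.\tag{5}$$
*On $(-\infty,D)$ they have positive continuous densities $f_{n,k}$. Then $\mathcal B=\{G_s:-\infty<s<D\}$, where $G_s$ has the array*
$$V_{n,k}=\phi_{n,k}(1)\,\frac{f_{n,k}(s)}{f_{0,0}(s)}.\tag{6}$$

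**Theorem 2.** *For fixed $m$, as $n\to\infty$, we have $Q^{n,m}\to F_{m'}$, where $m'=\max(M\cap[0,m])$. Also $Q^{n,n}\to\Delta$.*

*Now take any sequence of vertices $(n,k)$ with $k\to\infty$ and $k<n$. In case (I), $Q^{n,k}\to\Delta'$. In the other cases, $Q^{n,k}$ converges if and only if the statistic in the following table converges.*

| Case | Condition | Limit of $Q^{n,k}$ |
|---|---|---|
| (II) | $\hat\theta_{n,k}\to\theta\in[0,\infty]$ | $P_\theta$ |
| (III) | $k-\ell_n\to r\in\mathbb Z\cup\{\pm\infty\}$ | $R_r$ |
| (IV) | $S_{n,k}\to s\in[-\infty,D]$ | $G_s$ |

*Here $\hat\theta_{n,k}$ is the maximizer of $\phi_{n,k}$ on $[0,\infty]$. The endpoint conventions are $R_{-\infty}=G_{-\infty}=P_0$ and $P_\infty=R_{+\infty}=G_D=\Delta'$.*

## 3. The two ends of the boundary, and case (I)

### Standard facts

Under a central law, given $K_n=k$ and the future, the first $n$ steps have law $Q^{n,k}$. Conditioning on a tail event therefore preserves centrality. Every sequence of bridges with $n\to\infty$ has a subsequence converging to a central law. We use the following standard theorem ([1, 2]; compare [5, Lemma 5]).

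**(S)** *Under a central law $P$, the bridges $Q^{n,K_n}$ converge almost surely to a random extreme law with mean $P$. Its distribution is the unique representation of $P$ as a mixture of extreme laws. In particular, $P$ is extreme if and only if this limit is almost surely $P$, and all extreme laws lie in the Martin boundary.*

It has the following consequence.

**(D)** *Suppose $P$ is central and, for a deterministic sequence $(k_n)$, almost surely $K_n=k_n$ for all large $n$. Then $Q^{n,k_n}\to P$. Hence $P$ is extreme, and it is the only central law with this property.*

Indeed, $Q^{n,k_n}$ is obtained from $P$ by conditioning on an event whose probability tends to one.

### Comparison

Write $P\preceq P'$ if $P(K_n\ge k)\le P'(K_n\ge k)$ for all $n,k$. This is a closed partial order on central laws, because the marginals determine the array. Its largest element is $\Delta$. For two bridges of equal length we use the same notation, with times restricted to that length.

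**Lemma 3** (after [5, 6, 3]).

(a) *If $k\le k'$, then $Q^{n,k}\preceq Q^{n,k'}$.*

(b) *Suppose $Q^{n,k}\to R$ along a sequence of vertices, and $P$ is central. If $P(K_n\le k)\to1$ along this sequence, then $P\preceq R$. If $P(K_n\ge k)\to1$, then $R\preceq P$.*

(c) *Suppose $P,P'$ are central, and $P(K_n\le k_n)\to1$ and $P'(K_n\ge k_n)\to1$ for some vertices $(n,k_n)$. Then $P\preceq P'$.*

*Proof.* In reversed time, the two bridges in (a) are Markov chains with the same transition probabilities and with steps $0$ or $-1$. Run them independently until they meet, and together afterwards. They never cross, which proves (a).

On the first $n$ steps, $P=\sum_jP(K_n=j)Q^{n,j}$, so (b) follows from (a). For (c), apply (b) to a subsequential limit of $Q^{n,k_n}$. ∎

### The upper end

Let $\tau=\inf\{n:K_{n+1}=K_n\}$. Note that $\{\tau<\infty\}$ is a tail event.

**Lemma 4.** *We have $Q^{n,n-1}\to\Delta'$, and both $\Delta$ and $\Delta'$ are extreme. Every limit of bridges with $k<n$, and every central law with $\tau<\infty$ almost surely, is $\preceq\Delta'$. If $\inf a_k=0$, then*
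$$P_\theta(\,\cdot\mid\tau<\infty)\to\Delta'\qquad(\theta\to\infty).$$

*Proof.* A path to $(n,n-1)$ has one flat step, from some $(i,i)$, and has weight $b_i-a_i$. This gives the first limit. Extremality follows from (D), and the inequalities follow from Lemma 3.

If $\inf a_k=0$, then
$$\theta P_\theta(\tau=i)=\frac{\theta(b_i-a_i)}{\theta+b_i}\,\phi_{i,i}(\theta)$$
is at most $b_i-a_i$ and tends to $b_i-a_i$. Hence $\theta P_\theta(\tau<\infty)\to\sigma$, whether or not $\sigma$ is finite. A fixed initial segment whose only flat step is at time $i$ has probability asymptotic to $(b_i-a_i)/\theta$. A segment with at least two flat steps has probability $O(\theta^{-2})$. The last assertion follows. ∎

### Bounded paths

**Lemma 5.** *For $m\in M$, the law $F_m$ is the unique central law with $K_\infty=m$ almost surely, and it is extreme. For $m\notin M$, no central law gives positive probability to $\{K_\infty=m\}$. For every $m$, we have $Q^{n,m}\to F_{m'}$, where $m'=\max(M\cap[0,m])$.*

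*Proof.* Suppose $H=\infty$ and $m$ is a record. Under $P_{-a_m}$ the up-probabilities vanish on level $m$ and have divergent sum on each lower level. So $K_\infty=m$ almost surely.

Suppose $H<\infty$. The up-probabilities of the killed chain on level $m$ are summable and less than one. So the event $E$ that it stays at $m$ eventually has positive probability. Given $E$, a segment ending at $(n,k)$ with $k\le m$ has probability equal to its weight times
$$\phi_{n,k}(\theta)\Pr(E\mid K_n=k)/\Pr(E).$$
Thus $F_m$ is central. In both cases (D) gives the first assertion.

Now let $m\notin M$, so that $H=\infty$. Let $j<m$ be the largest index with $a_j\le a_m$. Suppose a central law charges $\{K_\infty=m\}$. After conditioning we may assume that this event has probability one. Let $V$ be the array of this law. For $n\ge m$ put
$$\varepsilon_n=\frac1{b_n-a_m},\qquad \delta_k=a_k-a_m,\qquad u_{n,k}=V_{n,k}\prod_{i=m}^{n-1}(b_i-a_m).$$
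Then $\sum\varepsilon_n=\infty$. For $k\le m$ we have $1-\delta_k\varepsilon_n>0$, and (2) becomes
$$u_{n,k}=(1-\delta_k\varepsilon_n)u_{n+1,k}+\varepsilon_nu_{n+1,k+1}.$$

Since $u_{n+1,m+1}=0$, the sequence $u_{n,m}$ is a positive constant. Suppose $j<k<m$ and $\inf_nu_{n,k+1}\ge c>0$. Then $\delta_k>0$, and iteration gives
$$u_{n,k}\ge c\sum_{t\ge n}\varepsilon_t\prod_{i=n}^{t-1}(1-\delta_k\varepsilon_i)=c/\delta_k .$$
By downward induction, $c':=\inf_nu_{n,j+1}>0$. Since $\delta_j\le0$, we get $u_{n,j}\ge u_{n+1,j}+c'\varepsilon_n$ for all $n\ge m$. This contradicts $\sum\varepsilon_n=\infty$.

Finally, let $R$ be a subsequential limit of $Q^{n,m}$. Under $R$ we have $K_\infty\le m$, and hence $K_\infty\le m'$. Lemma 3(b) gives $R\succeq F_{m'}$. So $K_\infty=m'$ almost surely, and $R=F_{m'}$. ∎

By conditioning on $K_\infty$, every central law with $K_\infty<\infty$ almost surely is a mixture of the $F_m$.

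By Lemma 3, the $F_m$ increase with $m$. Let $F_\infty$ be their limit, or the last of them if $M$ is finite. Lemma 3 also gives:

**(B)** *Every limit of bridges with $k\to\infty$, and every central law with $K_\infty=\infty$ almost surely, is $\succeq F_\infty$.*

When $\inf a_k=0$, $\theta>0$ and $z>-\theta$, the density of $P_{\theta+z}$ with respect to $P_\theta$ on the first $n$ steps is the $P_\theta$-martingale
$$\Lambda_n(z)=\frac{\prod_{j<K_n}(1+zx_j)}{\prod_{i<n}(1+zy_i)}.\tag{7}$$

**Lemma 6.** *In case (I), $F_\infty=\Delta'$. In all other cases, $F_\infty=P_0$, this law is extreme, and $P_\theta(K_\infty=\infty)=1$ for $\theta>0$.*

*Proof.* Lemma 4 gives $F_\infty\preceq\Delta'$.

Suppose $\inf a_k=-\infty$. For a record $m$, the law $P_{-a_m}$ has $K_\infty\le m$, so $P_{-a_m}\preceq F_\infty$. Along the records, $P_{-a_m}\to\Delta$. Hence $F_\infty=\Delta'=\Delta$.

Suppose $\inf a_k=0$ and $H<\infty$. Fix $\theta,z>0$ and $k<n$. The martingale property of (7) and monotone convergence give
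$$E_\theta\Big[\prod_{k\le j<K_\infty}(1+zx_j)\,\Big|\,K_n=k\Big]=\prod_{i\ge n}(1+zy_i)<\infty .$$
On $\{K_\infty=\infty\}$ the product on the left is at least $(1+zx_k)\prod_{i\ge n}(1+zy_i)$, since $x_i>y_i$. Thus
$$P_\theta(K_\infty=\infty\mid K_n=k)\le(1+zx_k)^{-1}.$$
Letting $z\to\infty$ shows that $K_\infty<\infty$ almost surely on $\{\tau<\infty\}$. So $P_\theta(\cdot\mid\tau<\infty)\preceq F_\infty$, and Lemma 4 gives $\Delta'\preceq F_\infty$.

Finally, suppose $\inf a_k=0$ and $H=\infty$. Then $F_m=P_{-a_m}$, and the record values decrease to $0$, so $F_\infty=P_0$. Whenever all $\theta+a_k$ are positive, the up-probabilities (3) have divergent sum on every level, so $K_\infty=\infty$ almost surely.

If $M$ is finite, $P_0$ is one of the $F_m$ and is extreme. If $M$ is infinite, then all $a_k>0$, so $P_0(K_\infty=\infty)=1$. By (B), the random limit in (S) is then $\succeq P_0$. Its mean is $P_0$, so it equals $P_0$ almost surely. ∎

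In case (I), any limit $R$ of bridges with $k\to\infty$ and $k<n$ therefore satisfies $\Delta'=F_\infty\preceq R\preceq\Delta'$. This proves both theorems in case (I).

## 4. A time change

In Sections 4–6 we assume $\inf a_k=0$ and $H=\infty$.

Fix $\theta>0$ and put
$$A_k=\sum_{j<k}x_j,\qquad B_n=\sum_{i<n}y_i .$$
Then $A_n\ge B_n\to\infty$ and $S_{n,k}=A_k-B_n$. For $t\ge0$ define $k(t)$ and $n(t)$ by
$$A_{k(t)}\le t<A_{k(t)+1},\qquad B_{n(t)}\le t<B_{n(t)+1},$$
and set $x(t)=x_{k(t)}$ and $y(t)=y_{n(t)}$. Since $k(t)\le n(t)$, condition (1) gives
$$0<y(t)<x(t)\le1/\theta .$$

For any function $h$,
$$\sum_{j<k}x_jh(x_j)-\sum_{i<n}y_ih(y_i)=\int_0^{B_n}\big[h(x(t))-h(y(t))\big]dt+\int_{B_n}^{B_n+S_{n,k}}h(x(t))\,dt,\tag{8}$$
where the last integral is oriented. Indeed, the two sums equal $\int_0^{A_k}h(x(t))\,dt$ and $\int_0^{B_n}h(y(t))\,dt$. Define
$$J_n(\theta)=\int_0^{B_n}(x(t)-y(t))\,dt .$$

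**Lemma 7.** *We have $J_n(\theta)\uparrow J(\theta)$. The finiteness of $J(\theta)$ does not depend on $\theta>0$. If it is finite, then $x_k\to x_*$.*

*Proof.* Let $\rho_k=\min_{j\le k}x_j$. Write
$$x(t)-y(t)=(x_{k(t)}-\rho_{k(t)})+(\rho_{k(t)}-\rho_{n(t)})+(\rho_{n(t)}-y_{n(t)}).$$
All three terms are nonnegative, the last by (1). Over $[0,\infty)$, the first integrates to $\sum_nx_n(x_n-\rho_n)$ and the third to $\sum_ny_n(\rho_n-y_n)$.

Since $\{t:k(t)<j\le n(t)\}=[B_j,A_j)$, the second integrates to
$$\sum_{j\ge1}(\rho_{j-1}-\rho_j)(A_j-B_j)=\sum_{n\ge0}(x_n-y_n)(\rho_n-x_*).$$
The $n$th terms of these three series add up to $x_n^2-y_n^2-x_*(x_n-y_n)$, which is the $n$th term of (4).

If $J(\theta)<\infty$, then $(x_n-\rho_n)^2\le x_n(x_n-\rho_n)\to0$, so $x_n\to x_*$.

Finally, $x_n-y_n=(b_n-a_n)x_ny_n$. Also $x_n-x_*$ equals $x_n$ if $\sup a_k=\infty$, and equals $(\sup_k a_k-a_n)x_nx_*$ otherwise. So changing $\theta$ multiplies each of $x_n-y_n$, $x_n-x_*$ and $y_n$ by a factor bounded away from $0$ and $\infty$, uniformly in $n$. ∎

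Write $S=S_{n,k}$, with primes denoting derivatives in $\theta$. Then
$$-S'=\sum_{j<k}x_j^2-\sum_{i<n}y_i^2,\qquad \tfrac12S''=\sum_{j<k}x_j^3-\sum_{i<n}y_i^3.$$
Apply (8) with $h(v)=v$ and with $h(v)=v^2$. For every vertex and every $\theta>0$ we obtain
$$|S'+J_n|\le\frac{|S|}{\theta},\tag{9}$$
$$|S''|\le\frac{4J_n}{\theta}+\frac{2|S|}{\theta^2}\le\frac{4|S'|}{\theta}+\frac{6|S|}{\theta^2}.\tag{10}$$

Put $S_n=S_{n,K_n}(\theta)$. From $(n,k)$, its increment under $P_\theta$ is $x_k-y_n$ with probability $y_n/x_k$, and $-y_n$ otherwise. Thus $S_n$ is a martingale with $S_0=0$.

The conditional variance of this increment is $x_ky_n-y_n^2$. This is also the conditional mean of the increment of $-S'_{n,K_n}(\theta)$. Hence, by (9),
$$E_\theta S_n^2=-E_\theta S'_{n,K_n}(\theta)\le J_n+\theta^{-1}(E_\theta S_n^2)^{1/2}.$$
It follows that
$$(E_\theta S_n^2)^{1/2}\le J_n(\theta)^{1/2}+\theta^{-1}.\tag{11}$$

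## 5. Case (II)

Here $\Delta'=\Delta$, because $J(1)\le2\sigma$. So $\theta\mapsto P_\theta$ is continuous on $[0,\infty]$.

For $n\ge1$, (9) shows that $S'_{n,k}<0$ at every zero of $S_{n,k}$. Thus there is a unique $\hat\theta_{n,k}\in[0,\infty]$ such that $S_{n,k}$ is positive on $(0,\hat\theta_{n,k})$ and negative on $(\hat\theta_{n,k},\infty)$. It maximizes $\phi_{n,k}$. It is nondecreasing in $k$, because $S_{n,k}$ increases with $k$.

**Claim.** *For $0<\theta<\infty$, we have $\hat\theta_{n,K_n}\to\theta$ in $P_\theta$-probability.*

Put $u_n(v)=S_{n,K_n}(v)/J_n(\theta)$. Since $J_n(\theta)\to\infty$, (11) and (9) give
$$u_n(\theta)\to0,\qquad u_n'(\theta)\to-1$$
in probability. By (10) and Gronwall's inequality, there is a constant $C$, depending only on $\theta$, such that
$$\sup_{[\theta/2,2\theta]}|u_n''|\le C\big(|u_n(\theta)|+|u_n'(\theta)|\big).$$
For $0<\varepsilon<\theta/2$, Taylor's formula now gives
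$$|u_n(\theta\pm\varepsilon)\pm\varepsilon|\le C\varepsilon^2+o_P(1).$$
So for each sufficiently small $\varepsilon$, with probability tending to one, $u_n(\theta-\varepsilon)>0>u_n(\theta+\varepsilon)$. This proves the claim.

Now suppose $k\to\infty$ and $\hat\theta_{n,k}\to\theta\in[0,\infty]$. Let $R$ be a subsequential limit of $Q^{n,k}$. If $0<\theta'<\theta$, the claim and the monotonicity of $\hat\theta$ give $P_{\theta'}(K_n\le k)\to1$. Hence $P_{\theta'}\preceq R$. Similarly, $R\preceq P_{\theta''}$ if $\theta<\theta''<\infty$. Also $P_0\preceq R\preceq\Delta$, by (B) and Lemma 6. By continuity, $R=P_\theta$.

For $0<\theta<\infty$, the convergence in the claim holds almost surely along a subsequence, and $K_n\to\infty$ almost surely. So the limit in (S) is $P_\theta$ almost surely, and $P_\theta$ is extreme.

## 6. Cases (III) and (IV)

Assume $J<\infty$. By (11), for each $\theta>0$ the martingale $S_n$ converges $P_\theta$-almost surely to a finite limit $Y$.

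For $z>-\theta$ put $h_z(v)=v^{-1}\log(1+zv)$, with $h_z(0)=z$. This function is Lipschitz on $[0,1/\theta]$, so the integral
$$\psi(z)=\int_0^\infty\big[h_z(x(t))-h_z(y(t))\big]dt$$
converges absolutely.

**Lemma 8.** *The laws $P_\theta$, $0<\theta<\infty$, are mutually absolutely continuous, and*
$$\frac{dP_{\theta+z}}{dP_\theta}=\exp\{\psi(z)+h_z(x_*)Y\}.\tag{12}$$

*Proof.* For $h=h_z$ and $k=K_n$, the left side of (8) is $\log\Lambda_n(z)$. Since $x(t)\to x_*$ and $S_n\to Y$, the martingale $\Lambda_n(z)$ converges $P_\theta$-almost surely to the right side of (12).

This limit is the density of the absolutely continuous part of $P_{\theta+z}$ with respect to $P_\theta$. It is positive, so $P_\theta\ll P_{\theta+z}$. This holds for every ordered pair of positive parameters. Hence the laws are equivalent, and there is no singular part. ∎

From now on, $x$, $y$, $S$, $Y$ and $\psi$ refer to $\theta=1$.

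### Case (III): $x_*>0$

For $n\in L$, the $n$th term of (4) is at least $x_*y_n/2$. So $\sum_{n\in L}y_n<\infty$. Since $\sum_n y_n=\infty$, we have $\ell_n\to\infty$.

An up-step at a time in $L$ increases $S_n$ by at least $x_*/2$. A flat step at a time outside $L$ decreases it by at least $x_*/2$. Since $S_n$ converges, there are $P_1$-almost surely only finitely many such steps. Hence $K_n-\ell_n$ is eventually a constant $Z$, and clearly $Z\le|L|$.

Some value $r_0$ of $Z$ has positive probability, so the deterministic sequence $S_{n,\ell_n+r_0}$ converges. Fix any integer $r\le|L|$ and put $k_n=\ell_n+r$. Choose $n_0$ so that $0\le k_n\le n$ for $n\ge n_0$. Since all $x_j\le1$, the sequence $S_{n,k_n}$ is bounded. Therefore the sums
$$\sum_{\substack{n_0\le n<N\\ n\notin L}}(x_{k_n}-y_n)=S_{N,k_N}-S_{n_0,k_{n_0}}+\sum_{\substack{n_0\le n<N\\ n\in L}}y_n$$
are bounded in $N$. As $x_{k_n}\ge x_*$, it follows that
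$$\prod_{n\ge n_0,\ n\in L}\Big(1-\frac{y_n}{x_{k_n}}\Big)\prod_{n\ge n_0,\ n\notin L}\frac{y_n}{x_{k_n}}>0 .$$
This is the probability that the chain started at $(n_0,k_{n_0})$ follows $(k_n)$ forever. Hence $P_1(Z=r)>0$.

By (D), $R_r$ is extreme and $Q^{n,\ell_n+r}\to R_r$. The laws $R_r$ are distinct, and they increase with $r$ by Lemma 3. By Lemma 8, $Z$ exists almost surely under every $P_\theta$ with $0<\theta<\infty$. The uniqueness in (D) then shows that $P_\theta$ is a mixture of the $R_r$.

Let $R$ be a limit of bridges with $k\to\infty$ and $k<n$.

- If $k-\ell_n\to-\infty$, then $P_0\preceq R\preceq R_r$ for all $r$. So $R\preceq P_\theta$ for all $\theta>0$, and $R=P_0$.
- If $k-\ell_n\to+\infty$, then $R_r\preceq R\preceq\Delta'$ for all $r$. So $P_\theta\preceq R$ for all $\theta>0$, and $R=\Delta'=\Delta$.

### Case (IV): $x_*=0$

Here $J=\sum(x_n^2-y_n^2)$. Put $D_n=A_n-B_n$, so that $D_n\uparrow D$, and let $I=(-\infty,D)$.

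**Step 1. The conditional laws of $Y$.** By (8) with $k=n$ and $h(v)=v$, and by Lemma 7,
$$\int_{B_n}^{A_n}x(t)\,dt=\sum_{i<n}(x_i^2-y_i^2)-J_n\to0 .$$
Since $h_z(v)=z+O(v)$, applying (8) with $k=n$ and $h=h_z$ gives
$$\log\prod_{i<n}\frac{1+zx_i}{1+zy_i}=\psi(z)+zD_n+o(1).$$
So the infinite product in (5) equals $e^{-\psi(z)}$. By (12),
$$E_1[e^{zY}\mid K_0,\dots,K_n]=e^{-\psi(z)}\Lambda_n(z).$$
Thus $\mu_{n,k}$ exists. It is the law of $Y$ given any initial segment ending at $(n,k)$.

**Step 2. Densities for $k<n$.** Take independent variables $\eta_j$ and $\xi_i$ as follows. The variable $\eta_j$ is exponential with mean $x_j$. The variable $\xi_i$ is $0$ with probability $y_i/x_i$, and is otherwise exponential with mean $x_i$. Then
$$Ee^{-z\xi_i}=\frac{1+zy_i}{1+zx_i},\qquad E\xi_i=x_i-y_i,\qquad \operatorname{Var}\xi_i=x_i^2-y_i^2 .$$
The variances are summable, so
$$U_n=D_n-\sum_{i\ge n}(\xi_i-E\xi_i)=\lim_{N\to\infty}\Big(D_N-\sum_{n\le i<N}\xi_i\Big)\le D$$
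exists almost surely and in $L^2$. Comparing moment generating functions shows that $\mu_{n,k}$ is the law of $U_n-\sum_{k\le j<n}\eta_j$.

The variable $U_n$ has two properties.

- *It has no atom in $I$.* On each event $\{\xi_i\ne0\}$ with $i\ge n$ its law is absolutely continuous. If all these $\xi_i$ vanish, then $U_n=D$.
- *It exceeds each $s\in I$ with positive probability.* Choose $N>n$ with $D_N>s$. With positive probability, $\xi_n=\dots=\xi_{N-1}=0$ and the independent centered sum $\sum_{i\ge N}(\xi_i-E\xi_i)$ is nonpositive.

For $k<n$, the variable $U=U_n-\sum_{k<j<n}\eta_j$ has the same two properties. The measure $\mu_{n,k}$ is the law of $U-\eta_k$. It is therefore carried by $I$ and has density
$$f_{n,k}(s)=x_k^{-1}E\big[e^{-(U-s)/x_k};\,U>s\big].$$
This density is positive on $I$, and it is continuous there by dominated convergence.

**Step 3. Densities for $k=n$.** On $\{\tau=\infty\}$ we have $S_n=D_n\to D$. On $\{\tau<\infty\}$ we have $Y\in I$ almost surely, by Step 2. So the restriction of $\mu_{n,n}$ to $I$ has the positive density
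$$f_{n,n}=\frac1{P_1(\tau\ge n)}\sum_{i\ge n}P_1(\tau=i)\,f_{i+1,i}.\tag{13}$$
We must show that this is finite and continuous everywhere on $I$.

By Bayes' formula, (6) gives the conditional law of $P_1$ given $Y=s$, for almost every $s\in I$. Hence there is a set $I_0\subset I$ of full Lebesgue measure such that, for $s\in I_0$:

- $f_{0,0}(s)<\infty$, and (6) defines a central law $G_s$;
- $G_s$-almost surely, $S_n\to s$ and $\tau<\infty$.

If $s<s'$ are in $I_0$, then $G_s\preceq G_{s'}$. To see this, apply Lemma 3(c) with $k_n$ the largest $k\le n$ such that $S_{n,k}\le(s+s')/2$. This exists for large $n$, since $S_{n,0}\to-\infty$.

Let $g_N=\sum_{i<N}P_1(\tau=i)f_{i+1,i}$. These functions are continuous on $I$ and increase to $f_{0,0}$. For $s\in I_0$,
$$g_N(s)/f_{0,0}(s)=G_s(\tau<N)=1-G_s(K_N=N).$$
Fix $s'\in I_0$ and put $\varepsilon_N=G_{s'}(K_N=N)$, so that $\varepsilon_N\to0$. For $s\in I_0$ with $s<s'$, and for all $N,N'$, monotonicity gives
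$$g_N(s)\ge(1-\varepsilon_N)\,g_{N'}(s).$$
By continuity this holds for every $s<s'$. Letting $N'\to\infty$ yields
$$(1-\varepsilon_N)f_{0,0}\le g_N\le f_{0,0}\qquad\text{on }(-\infty,s').$$
Since $s'\in I_0$ is arbitrary, the series (13) converge locally uniformly on $I$. So all the $f_{n,n}$ are finite and continuous.

It follows by continuity that (6) defines a central law for every $s\in I$. The map $s\mapsto G_s$ is continuous and nondecreasing. By (B) and Lemma 4, $P_0\preceq G_s\preceq\Delta'$, first for $s\in I_0$ and then for all $s\in I$.

**Step 4. Limits of bridges.** Suppose $k\to\infty$, $k<n$ and $S_{n,k}\to s\in[-\infty,D]$. Let $R$ be a subsequential limit of $Q^{n,k}$. For $s'\in I_0$, Lemma 3(b) gives $G_{s'}\preceq R$ if $s'<s$, and $R\preceq G_{s'}$ if $s'>s$. If $s\in I$, continuity gives $R=G_s$.

For the endpoints, note that $dP_\theta/dP_1$ is a function of $Y$, and that $\{\tau<\infty\}=\{Y\in I\}$ almost surely. So $P_\theta(\cdot\mid\tau<\infty)$ is a mixture of the laws $G_{s'}$ with $s'\in I_0$.

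- If $s=D$, then $P_\theta(\cdot\mid\tau<\infty)\preceq R\preceq\Delta'$. Letting $\theta\to\infty$ gives $R=\Delta'$, by Lemma 4.
- If $s=-\infty$, then $P_0\preceq R\preceq P_\theta(\cdot\mid\tau<\infty)\preceq P_\theta$. Letting $\theta\to0$ gives $R=P_0$.

The same inequalities apply to the monotone limits of $G_s$ at the two ends of $I$. Hence $s\mapsto G_s$ is continuous on $[-\infty,D]$.

**Step 5. Every $G_s$ is extreme.** Let $s\in I$. We have $G_{s'}\preceq G_s\preceq G_{s''}$ whenever $s'<s<s''$ and $s',s''\in I_0$. Since $S_n$ is an increasing function of $K_n$, it follows that $S_n\to s$ in $G_s$-probability. In particular, the laws $G_s$ are distinct.

Along a subsequence the convergence is almost sure. It forces $K_n\to\infty$, and $K_n<n$ eventually. By Step 4, the limit in (S) is $G_s$ almost surely. So $G_s$ is extreme.

### End of the proof of Theorems 1 and 2

We have shown that every listed law is extreme, and that each condition in Theorem 2 implies the stated convergence.

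Every sequence of vertices with $n\to\infty$ has a subsequence of one of three kinds:

- $k$ is constant;
- $k=n$;
- $k\to\infty$, $k<n$, and the relevant statistic converges in its compact range.

So the Martin boundary is contained in the list. By (S), the list, the set of extreme laws and the Martin boundary coincide, and mixtures are unique.

The "only if" part of Theorem 2 follows by taking subsequences, once distinct limits of the statistic are known to give distinct laws. In case (II), $P_\theta(K_1=1)=(\theta+a_0)/(\theta+b_0)$ is strictly increasing in $\theta$. In cases (III) and (IV), the laws in $\mathcal B$ are distinct, and the parametrization is monotone up to and including the endpoints that occur. An endpoint law cannot equal the law at another parameter, since all the laws between them would then coincide. ∎

## 7. Gibbs partitions and examples

Consider consistent random partitions $\Pi_n$ of $\{1,\dots,n\}$, with blocks ordered by their least elements. Suppose each partition with block sizes $\lambda_1,\dots,\lambda_k$ has probability
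$$v_{n,k}\prod_{j=1}^kW_j(\lambda_j),\qquad W_j>0,\quad W_j(1)=1 .$$
Such partitions are partially exchangeable in the sense of [10]. The Gibbs partitions of [5] are the case in which $W_j$ does not depend on $j$.

Put $r_j(i)=W_j(i+1)/W_j(i)$. Consistency reads
$$v_{n,k}=v_{n+1,k}\sum_{j\le k}r_j(\lambda_j)+v_{n+1,k+1}.$$
Suppose this has a strictly positive solution. Then the sum depends only on $(n,k)$. As in [5, Lemma 2], moving one unit between two parts shows that all the differences $r_j(i+1)-r_j(i)$ are equal. Hence $r_j(i)=\beta i-\alpha_j$, with $\beta\ge0$ and $\alpha_j<\beta$.

The array $V_{n,k}=v_{n+1,k+1}$ then solves (2) with
$$b_n=\beta(n+1),\qquad a_k=c_{k+1},\qquad\text{where } c_k=\alpha_1+\dots+\alpha_k .$$
So Theorem 1 classifies all these models. If $\beta>0$, rescaling the weights makes $\beta=1$, and the classification takes the following form.

Let $\mathsf P_\theta$ be the partition law in which, given $k$ blocks of sizes $\lambda_j$, element $n+1$ joins block $j$ with probability $(\lambda_j-\alpha_j)/(n+\theta)$. It starts a new block with probability $(\theta+c_k)/(n+\theta)$.

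**Corollary 9.** *Fix arbitrary numbers $\alpha_j<1$ and let $c_*=\inf_{k\ge1}c_k$. Consider the consistent partition laws of the form*
$$v_{n,k}\prod_{j=1}^k\ \prod_{i=1}^{\lambda_j-1}(i-\alpha_j),\qquad v_{n,k}\ge0.$$
*Each is a unique mixture of the following extreme laws:*

1. *the partition into singletons;*
2. *the laws $\mathsf P_{-c_m}$, for those $m\ge1$ with $c_m<c_j$ for all $1\le j<m$;*
3. *if $c_*>-\infty$ and $\sum_k(1+|c_k|)^{-2}=\infty$, the laws $\mathsf P_\theta$ with $\theta\ge-c_*$;*
4. *if $c_*>-\infty$ and $\sum_k(1+|c_k|)^{-2}<\infty$, the law $\mathsf P_{-c_*}$ and the laws given by (6).*

*The laws given by (6) are the continuous versions of $\mathsf P_\theta$, with $\theta=1-c_*$, conditioned on the value of*
$$\lim_{n\to\infty}\Big(\sum_{1\le j<|\Pi_n|}\frac1{\theta+c_j}-\log n\Big),\tag{14}$$
*where $|\Pi_n|$ is the number of blocks.*

*Proof.* Here $H=\infty$. Also $\sigma=\infty$, since $n-c_n\ge1-\alpha_1>0$. If $c_*=-\infty$, case (I) applies.

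Suppose $c_*$ is finite. After normalization, $y_n=1/(n+2-c_*)$, and $x_k$ is comparable to $(1+|c_{k+1}|)^{-1}$. If $(c_k)$ is bounded, both $J$ and the stated series diverge. Otherwise $J=\sum(x_n^2-y_n^2)$, which is finite exactly when the stated series is. Finally, (14) differs from $Y$ by a constant. Now apply Theorem 1. ∎

Taking $\alpha_j\equiv\alpha$ recovers [5, Theorem 12]. The ranges $\alpha<0$, $\alpha=0$ and $0<\alpha<1$ correspond to items 2, 3 and 4. In the last range, (14) equals $\alpha^{-1}\log\lim(|\Pi_n|/n^\alpha)$ plus a constant. The case $\alpha=-\infty$ of [5] falls under Theorem 1(I).

**Example 1: a transition between the Ewens and Poisson–Kingman regimes.** Take $c_k=\alpha k^\gamma$, with $0<\alpha<1$ and $0<\gamma\le1$. The laws $\mathsf P_\theta$ with $\theta>-\alpha$ are extreme if and only if $\gamma\le1/2$.

**Example 2: an interval with an isolated point above it.** Take $a_k=k$ and $b_n=n+2^{-n}$. This is case (IV), with $\sigma=2$. As $P$ ranges over the boundary, $P(K_1=1)$ ranges over $[0,\tfrac12]\cup\{1\}$. The value $\tfrac12$ corresponds to $\Delta'$.

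**Example 3: the role of $H$.** Take $a_k=-k$ and $b_n=2^n$. Under $P_{-a_1}$, the variable $K_\infty$ takes both values $0$ and $1$ with positive probability, so this law is not extreme. Thus the description of the boundary by the laws $P_{-a_m}$ when $\inf a_k=-\infty$, given in §5 of the arXiv version of [3], needs the hypothesis $H=\infty$. Theorem 1(I) covers both possibilities.

## References

1. P. Diaconis and D. Freedman, Partial exchangeability and sufficiency, in *Statistics: Applications and New Directions*, Indian Statistical Institute, 1984, 205–236.
2. E. B. Dynkin, Sufficient statistics and extreme points, *Ann. Probab.* 6 (1978), 705–730.
3. A. Gnedin, Boundaries from inhomogeneous Bernoulli trials, in *Random Walks, Boundaries and Spectra*, Birkhäuser, 2011; arXiv:0909.4933.
4. A. Gnedin and G. Olshanski, A $q$-analogue of de Finetti's theorem, *Electron. J. Combin.* 16 (2009); arXiv:0905.0367.
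5. A. Gnedin and J. Pitman, Exchangeable Gibbs partitions and Stirling triangles, *Zap. Nauchn. Sem. POMI* 325 (2005), 83–102; arXiv:math/0412494.
6. A. Gnedin and J. Pitman, Moment problems and boundaries of number triangles, arXiv:0802.3410.
7. S. V. Kerov, Combinatorial examples in the theory of AF-algebras, *Zap. Nauchn. Sem. LOMI* 172 (1989), 55–67.
8. S. V. Kerov, *Asymptotic Representation Theory of the Symmetric Group and its Applications in Analysis*, Amer. Math. Soc., 2003.
9. J. Pitman, An extension of de Finetti's theorem (conference abstract), *Adv. Appl. Probab.* 10 (1978).
10. J. Pitman, Exchangeable and partially exchangeable random partitions, *Probab. Theory Related Fields* 102 (1995), 145–158.
11. J. Pitman, *Combinatorial Stochastic Processes*, Lecture Notes in Math. 1875, Springer, 2006.
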